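\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problemnonumber}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fI}{\mathfrak i}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Iso}{Iso}
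\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Jordan property for Lorentz isometry groups]
{The Jordan property for isometry groups\\ of compact Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the isometry group of every smooth compact Lorentz manifold is
Jordan. This answers a question of Mundet i Riera; the answer was known in
dimensions at most four.
\end{abstract}

\maketitle

\subsection*{1.\;Introduction}
We start with two notions from \cite{P1}.

\begin{definition}
A group is \emph{Jordan} if there is an integer $d$ such that each of its finite
subgroups has a normal abelian subgroup of index at most $d$. A group is
\emph{bounded} if the orders of its finite subgroups are bounded.
\end{definition}

The first term refers to Jordan's theorem on finite subgroups of
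${\rm GL}_n(\mathbb C)$. By conjugating all finite subgroups of a connected Lie
group into one maximal compact subgroup, V.\,L.\;Popov obtained the following
extension of that theorem (the connected case goes back to \cite{BW}).

\begin{theorem}[{\cite[Thm.\;2]{P2}}]\label{popov}
A real Lie group with bounded component group is Jordan.
\end{theorem}

In what follows, manifolds and metrics are of class $C^\infty$, and compact
manifolds are connected and have no boundary. The identity component of a Lie
group $G$ is denoted by $G^0$.

Theorem \ref{popov} covers the isometry groups of compact Riemannian manifolds,
since these groups are compact. The isometry group $\Iso(M)$ of a compact Lorentz
manifold $M$ is a Lie group too, but it may have infinitely many components. This
led I.\;Mundet i Riera to the following problem (see \cite{M1} and
\cite[Sect.\;2]{M2}).

\begin{problemnonumber}
Is $\Iso(M)$ Jordan for every compact Lorentz manifold $M$?
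\end{problemnonumber}

For $\dim M\leqslant 3$ the whole diffeomorphism group of $M$ is Jordan. From
dimension four on this is no longer so \cite{CPS}. The case $\dim M=4$ was settled
in \cite{M1} by combining maximal compact subgroups with the theory of finite
group actions on $4$-manifolds. In arbitrary dimension, C.\;Frances \cite{F}
described $\Iso(M)$ when it has a closed compactly generated subgroup of
exponential growth, and proved a Tits alternative for its finitely generated
discrete subgroups. These results do not bound the finite subgroups, and he points
out that $\Iso(M)$ is not known to be compactly generated. We solve the problem in
all dimensions.

\begin{theorem}\label{main}
For every compact Lorentz manifold $M$, the group $\Iso(M)$ is Jordan.
\end{theorem}

The plan is to move the finite subgroups of $\Iso(M)$, up to bounded index, into
one Lie group to which Theorem \ref{popov} applies. This group is in general not a
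subgroup of $\Iso(M)$. It acts on a level set of the curvature in the frame
bundle. Section 2 contains the group theory and Section 3 introduces the level
sets. Sections 4--7 treat the possible isotropy algebras in turn.

Several ideas are borrowed. The level sets come from Gromov's theory of rigid
structures \cite{G}; they are used to reduce the dimension in \cite{F} and, for
manifolds with a parallel null vector field, in \cite{MZ}. Lightlike geodesic
foliations and the local splitting in Section 5 are due to Zeghib \cite{Z1},
\cite{Z2}. The proofs of Lemmas \ref{planes} and \ref{complete} adapt the
completeness arguments of Carri\`ere \cite{C} and Klingler \cite{Kl}. The
comparison of two ${\rm SL}_2$-factors in Lemma \ref{slope} follows the study of
proper actions in \cite{KR} and \cite{Ka}.

\subsection*{2.\;Framed manifolds}
By a \emph{framed manifold} we mean a connected manifold $\Sigma$ with a Lie
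algebra $\fg$ of vector fields such that the evaluation $\fg\to T_p\Sigma$ is
bijective for every $p$. The diffeomorphisms that preserve every field of $\fg$
form a Lie group $\Aut(\Sigma)$, which acts freely and properly (see
\cite[Chap.\;I, Thm.\;3.2]{Ko}).

Let $G$ be the simply connected Lie group with Lie algebra $\fg$, and let
$\widetilde\Sigma$ be the universal cover of $\Sigma$. There is a developing map
$D\colon\widetilde\Sigma\to G$. It takes $\fg$ to the left invariant fields and is
equivariant under a holonomy homomorphism $\Aut(\widetilde\Sigma)\to G$. A
subalgebra of $\fg$ consisting of complete fields integrates to a right action on
$\Sigma$.

We use two facts from \cite{R}.
\begin{enumerate}[\hskip 2mm\rm(R1)]
\item (Auslander's theorem \cite[Thm.\;8.24]{R}.) Let $J$ be a closed connected
solvable normal subgroup of a Lie group, and $B$ a closed subgroup with $B^0$
solvable. Then $(\overline{BJ})^0$ is solvable.
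\item (\cite[Chap.\;III]{R}.) A closed subgroup of a connected solvable Lie group
has polycyclic component group.
\end{enumerate}

\begin{lemma}\label{aus}
Let $\fj$ be a solvable ideal of $\fg$ consisting of complete fields, and let
$J\subset G$ be the corresponding connected subgroup. Then $\Aut(\Sigma)$ has an
open normal Jordan subgroup $\cA_1$ with the following property. For every compact
$C\subset\Sigma$, the set
\[
\{f\in\Aut(\Sigma)\mid fCJ\cap CJ\neq\varnothing\}
\]
lies in finitely many cosets of $\cA_1$.
\end{lemma}

\begin{proof}
The group $J$ is closed, normal and simply connected, and it acts on
$\widetilde\Sigma$ on the right. The formula $j\cdot p=p\,(D(p)^{-1}jD(p))$
defines a left action with the same orbits, and $D(j\cdot p)=jD(p)$. It identifies
$J$ with a closed normal subgroup of $\Aut(\widetilde\Sigma)$.

Let $B\subset\Aut(\widetilde\Sigma)$ be the closed subgroup of all lifts of the
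elements of $\Aut(\Sigma)$. Let $\fb$ be its Lie algebra, and put
$\fs=\fb/{\rm rad}\,\fb=(\fb+\fj)/({\rm rad}\,\fb+\fj)$. The adjoint action gives a
continuous homomorphism $\pi\colon\overline{BJ}\to\Aut(\fs)$. It is trivial on
$J$, and $\pi(B^0)=\Aut(\fs)^0$ has finite index in $\Aut(\fs)$.

The group $B_1=B\cap\ker\pi$ has solvable identity component, so
$R=(\overline{B_1J})^0$ is solvable by (R1). Let $\cA_1$ be the image of
$B^0(B_1\cap R)$ in $\Aut(\Sigma)$. It is an open normal subgroup, and by (R2) its
component group is polycyclic. Polycyclic groups are virtually torsion-free, hence
bounded. So $\cA_1$ is Jordan by Theorem \ref{popov}.

Let $fCJ\cap CJ\neq\varnothing$. Since $\Aut(\widetilde\Sigma)$ acts properly, $f$
has a lift $b\in C'J$, where the compact set $C'$ depends only on $C$. Then
$\pi(b)$ lies in a fixed compact set. Hence $b=b'b_1$ with $b_1\in B_1$ and with
$b'$ in a fixed compact subset of $B$. Now $b_1$ lies in the product of a fixed
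compact subset of $\overline{B_1J}$ with $J\subset R$, and so in finitely many
cosets of $B_1\cap R$. Also, $b'$ lies in finitely many cosets of $B^0$.
\end{proof}

We shall often use the following obvious remark. A group is Jordan if each of its
finite subgroups has a subgroup of bounded index that embeds in one fixed Jordan
group.

\begin{lemma}\label{sign}
In the setting of Lemma {\rm\ref{aus}}, let $a_t$ be the flow of a complete field
of $\fg$. Suppose that there are a function $b\colon\Sigma\to\R$, a number $c>0$,
and a compact set $C$ such that
\begin{enumerate}[\hskip 2mm\rm(i)]
\item $b(pa_t)=b(p)+t$ for all $p$ and $t$;
\item every point has a neighborhood on which $b$ varies by at most $c$;
\item $\{|b|\leqslant 2c\}\subset CJ$.
\end{enumerate}
Then $\Aut(\Sigma)$ is Jordan.
\end{lemma}

\begin{proof}
Let $f$ be an automorphism of finite order, and put $\beta=b\circ f-b$. The sum of
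$\beta$ over an orbit of $f$ is zero. If $|\beta|>2c$ everywhere, then $\beta$ has
constant sign by (ii) and connectedness, which is impossible. So
$|\beta(p)|\leqslant 2c$ for some $p$. By (i), $\beta$ is invariant under $a_t$,
and we can arrange that $b(p)=0$. Then $p$ and $fp$ belong to $CJ$.

Thus all elements of finite order lie in finitely many cosets of $\cA_1$.
Consequently $[F:F\cap\cA_1]$ is bounded for the finite subgroups $F$.
\end{proof}

\subsection*{3.\;Level sets of the curvature}
Let $M$ be a compact Lorentz manifold and $E$ the Minkowski space of the same
dimension. Put $L={\rm O}(E)$ and $\fl={\rm Lie}\,L$. Write
$E=\R\xi\oplus S\oplus\R\zeta$, where $\xi,\zeta$ are null, $\la\xi,\zeta\ra=1$,
and $S=\{\xi,\zeta\}^\perp$. The \emph{null rotations} about $\xi$ are the
elements
\[
Z_e\colon v\mapsto\la v,\xi\ra e-\la v,e\ra\xi,\qquad e\in S,
\]
of $\fl$. A \emph{boost} is a nonzero element of $\fl$ diagonalizable over $\R$.

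\begin{lemma}\label{stab}
Let $w$ be a vector in a tensor representation of $L$. Let $H$ be the identity
component of its stabilizer, and $\fh={\rm Lie}\,H$.
\begin{enumerate}[\hskip 2mm\rm(i)]
\item If $\fh$ contains no boost, then $H=K\ltimes N$, where $K$ is compact and
$\fn={\rm Lie}\,N$ consists of null rotations about one null vector $\xi$. If
$\fn\neq0$, then $H$ fixes $\xi$, and $l\xi$ stays bounded whenever $l\in L$
varies so that $lw$ stays bounded.
\item If $\fh$ contains a boost, then the orbit $Lw$ is closed and
$\fh=\so(V)\oplus\fk$. Here $V\subset E$ is a Lorentzian subspace of dimension
$m\geqslant2$, and $\fk\subset\so(V^\perp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=L_0\{a_s\}L_1$ be the Iwasawa decomposition, in which $L_0$ is compact,
$a_s\xi=e^s\xi$, and $L_1$ is the group of null rotations about $\xi$. The orbits
of $L_1$ are closed by the Kostant--Rosenlicht theorem \cite{Ro}.

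(i) The decomposition of $H$ is the Levi decomposition of an algebraic group. Let
$\fn\neq0$. A nonzero null rotation is the raising operator of an
$\mathfrak{sl}_2$-triple adapted to $a_s$. So $w$ has no components of negative
weight. Let $w_0$ be its component of weight zero. For $n\in L_1$, the vector
$nw-w_0$ has only positive weights. No boost fixes $w$, so the closed orbit $L_1w$
does not contain $w_0$. Hence $|a_snw|\geqslant ce^s$ for $s\geqslant0$, with
$c>0$ independent of $n$. This gives the claim.

(ii) We may assume that $a_s$ fixes $w$. Then $Lw=L_0L_1w$ is closed. A vector of
weight zero killed by a raising or lowering operator is killed by the whole
$\mathfrak{sl}_2$-triple. Therefore the unipotent radical of $H$ is trivial. It
remains to use the fact that $\so(V)$ has no proper subalgebra acting irreducibly
on $V$ \cite{DO}.
\end{proof}

Let $P$ be the bundle of orthonormal frames $p\colon E\to T_xM$. The Levi-Civita
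connection attaches to every $(v,X)\in E\oplus\fl$ a \emph{constant} vector field
on $P$, with horizontal part $v$ and vertical part $X$. If $R$ is the curvature
read in the frame, then
\begin{equation}\label{br}
[(v,X),(v',X')]=(Xv'-X'v,\;[X,X']-R(v,v')).
\end{equation}
The group $\Iso(M)$ acts freely on $P$ and preserves the constant fields.

Consider the $L$-equivariant maps $\kappa_r=(R,\nabla R,\dots,\nabla^rR)$ on $P$.
Choose $r$ so that the maximal rank of $\kappa_r$ is as large as possible, and put
$\kappa=\kappa_{r+1}$. The spaces
\[
\fg(p)=\ker d_p\kappa_r\subset E\oplus\fl,\qquad \fh(p)=\fg(p)\cap\fl
\]
depend only on $\kappa(p)$. Among the points where $\kappa_r$ has maximal rank,
take those where $\dim\fh(p)$ is least. They form an open set $\cU$, which is
invariant under $L$ and $\Iso(M)$ and is a union of level sets of $\kappa$.

On $\cU$ we have $\ker d\kappa_{r'}=\ker d\kappa_r$ for all $r'\geqslant r$. By
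Nomizu's theorem (\cite{N}; see \cite{G} for any signature), $\fg(p)$ is then the
space of values at $p$ of the lifts of local Killing fields.

Let $\Sigma$ be a connected component of a level set $\kappa^{-1}(w)\subset\cU$.
It is a \emph{closed} submanifold of $P$, framed by the Lie algebra $\fg=\fg(p)$,
$p\in\Sigma$. The group $H$ of Lemma \ref{stab} acts on $\Sigma$, and the manifold
$O=\Sigma/H$ is immersed in $M$. Its tangent spaces are modeled on the projection
$E_0\subset E$ of $\fg$. Near $O$ the orbits of the local Killing fields have
constant dimension, so they form a foliation. A Killing field vanishing at a point
is tangent to this foliation, and hence
\begin{equation}\label{hE}
\fh E\subset E_0 .
\end{equation}

The stabilizer of $\Sigma$ in $\Iso(M)$ embeds in $\cA=\Aut(\Sigma)$. Therefore
\emph{Theorem {\rm\ref{main}} will be proved once we find $\Sigma$ such that this
stabilizer has finite index and $\cA$ is Jordan.}

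Fix a unit timelike field $T$ on $M$, defined up to sign, and put
$|v|_T^2=\la v,v\ra+2\la v,T\ra^2$. For $p\in P$, write
\begin{equation}\label{coord}
\pm p^{-1}T=\eta^{-1}\big(\zeta+y-\tfrac12(|y|^2+\eta^2)\xi\big),
\qquad y\in S,\ \eta>0 .
\end{equation}
These are the half-space coordinates on the hyperbolic space, with metric
$(|dy|^2+d\eta^2)/\eta^2$. Note that $|p\xi|_T=\sqrt2/\eta$.

\begin{lemma}\label{ode}
Let $W=(v,X)$, where $v\perp\xi$ and $X\xi\in\R\xi$. If a maximal integral curve of
$W$ ends at a finite time, then, as this time is approached, $y$ has a finite
limit and $\eta\to0$. The same is true for $W+s\,(\xi,Z_e)$, where $s$ is a smooth
function with $|s|\leqslant{\rm const}\cdot(1+|y|)$.
\end{lemma}

\begin{proof}
By \eqref{coord}, the projection of the curve to $M$ has $T$-speed
$O(1+(1+|y|)/\eta)$. Since $\nabla T$ is bounded, $T$ moves relative to a parallel
frame with a hyperbolic speed of the same order. The vertical part $X$ acts on
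$(y,\eta)$ by an affine vector field, and $Z_e$ acts by a constant one. Hence
$(y,\eta)$ has Euclidean speed $O(1+|y|+\eta)$, and so it has a finite limit. If
the limit of $\eta$ is positive, the curve stays in a compact subset of $P$ and
can be continued.
\end{proof}

\subsection*{4.\;Isotropy without boosts}
In this section we assume that none of the algebras $\fh(p)$, $p\in\cU$, contains
a boost. Then $\fn(p)$ is the kernel of the trace form on $\fh(p)$. We shrink
$\cU$ to the open set where $\dim\fn(p)$ is least. The group $H$ preserves a
density on $\fg/\fh$, so $O$ carries an $\cA$-invariant volume.

\begin{lemma}\label{vol}
One can choose $\Sigma$ so that $O$ has finite volume and the stabilizer of
$\Sigma$ in $\Iso(M)$ has finite index.
\end{lemma}

\begin{proof}
The orbits of $L$ in the target of $\kappa$ are locally closed, so the space of
orbits is countably separated. Disintegrate the finite Lorentz volume of $\cU/L$
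over this space. Each fiber is a countable union of orbits of the local Killing
fields.

Isometries and local Killing flows preserve the volume and the fibers. Use
countable dense families of them, and then continuity. It follows that almost
every conditional measure is invariant under all of them. Take such a measure, and
an orbit to which it gives positive mass. This orbit has finitely many images
under $\Iso(M)$. Only finitely many components $\Sigma$ of $\kappa^{-1}(w)$ lie
over it, and each $O=\Sigma/H$ covers it finitely. The local Killing flows are
transitive on the orbit, so the measure lifts to a constant multiple of the volume
of $O$.
\end{proof}

We fix such a $\Sigma$. If $\fn\neq0$, we choose the decomposition of $E$ to be
$K$-invariant.

\begin{lemma}\label{ideal}
The algebra $\fg$ has a solvable ideal $\fj$ of complete fields for which one of
the following holds.
\begin{enumerate}[\hskip 2mm\rm(a)]
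\item $\fn\subset\fj$.
\item $\fn=\fn_0\oplus\R Z_{e_0}$, where $\fn_0\subset\fj$, and $e_0$ is a unit
vector fixed by $K$ and killed by $\fn_0$. Some $W_0\in\fj$ induces a volume
preserving flow on $O$. For $s=-\la e_0,y\ra$, the derivative $W_0s$ descends to a
bounded function on $O$ with nonzero integral.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\fn=0$, take $\fj=0$. Let $\fn\neq0$. Then the algebras $\fn(p)$ determine a
smooth null line field $\ell$ on $\cU/L$, preserved by the local Killing fields.

\emph{Step 1. The field $\ell$ is parallel along $\ell^\perp$.}
Take a local Killing field that vanishes at $x$ and has derivative $Z=Z_e\neq0$
there. Its flow preserves the tensor
$\nabla\ell\colon T_xM\to{\rm Hom}(\ell,\ell^\perp/\ell)$ and acts trivially on the
target. So $\nabla\ell$ vanishes on ${\rm im}\,Z$, which contains $e$.

Let $v\in\ker Z$. The Killing field vanishes along the geodesic $\exp(tv)$, and
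its derivative is parallel along this geodesic. The derivative is a nilpotent
element of the isotropy algebra, so the image of its square is $\ell$. Hence
$\nabla_v\ell=0$. Finally, $\ell^\perp=\R e+\ker Z$.

\emph{Step 2. The ideal.}
By Step 1, every element of
\[
\fg_1=\{(v,X)\in\fg\mid v\perp\xi\}
\]
satisfies $X\xi\in\R\xi$. So $\fg_1$ is a subalgebra of codimension at most one.
The map $\kappa$ is bounded on the compact set of frames adapted to $T$. By Lemma
\ref{stab}(i), $|p\xi|_T$ is therefore bounded on $\Sigma$; that is, $\eta$ is
bounded away from zero. As $\Sigma$ is closed in $P$, Lemma \ref{ode} shows that
all fields of $\fg_1$ are complete.

Let $\fr\subset\fg_1$ consist of the pairs $(v,X)$ such that $v\in\R\xi$ and $X$
acts trivially on $\xi^\perp/\R\xi$. For $v,v',v''\perp\xi$, Step 1 gives
\[
\la R(\xi,v)v',v''\ra=\la R(v',v'')\xi,v\ra=0 .
\]
By \eqref{br}, $\fr$ is then an ideal of $\fg_1$. It is solvable, because $\fn$ is
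an abelian ideal of $\fr$ of codimension at most one.

Let $\fg_0$ be the largest ideal of $\fg$ contained in $\fg_1$, and put
$\fj={\rm rad}\,\fg_0$. This is a solvable ideal of $\fg$. It consists of complete
fields and contains $\fr\cap\fg_0$. If $\fn\subset\fg_0$, then (a) holds.

\emph{Step 3. The case $\fn\not\subset\fg_0$.}
By Lie's classification of subalgebras of codimension one, $\fg/\fg_0$ is $\R$, or
the affine algebra of the line, or $\mathfrak{sl}_2(\R)$. In the first two cases
$\fg_1/\fg_0$ acts faithfully on $\fg/\fg_1$, whereas $\fn$ acts trivially. So
$\fg/\fg_0=\mathfrak{sl}_2(\R)$. The image of $\fg_1$ is a Borel subalgebra, and
the image of $\fn$ is its nilradical.

Put $\fn_0=\fn\cap\fg_0\subset\fj$. Choose a unit vector $e_0$ such that
$Z=Z_{e_0}\in\fn$ and $e_0\perp e$ whenever $Z_e\in\fn_0$. It is fixed by the
connected group $K$. Take $W=(v,X)\in\fg$ with $\la v,\xi\ra=1$, and put
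\[
a=\la X\xi,e_0\ra,\qquad W_1=[Z,W]=(e_0+c\xi,\,X_1).
\]
Then $X_1=[Z,X]$ and $X_1\xi=-a\xi$. By \eqref{br}, $\ad W_1$ acts on $\fg/\fg_1$
as multiplication by $2a$. The image of $W_1$ in $\mathfrak{sl}_2(\R)$ lies in the
Borel subalgebra but not in its nilradical. So $a\neq0$ and
$[W_1,Z]\equiv-2aZ \pmod{\fg_0}$. Therefore
\[
W_0=[W_1,Z]+2aZ=(\xi,X_0)\in\fr\cap\fg_0\subset\fj,
\]
where $X_0$ is a null rotation.

The operators $\ad W_1$ and $\ad W_0$ have trace zero on $\fg$, since $W_1$ is a
commutator and $\ad Z$ is nilpotent. The field $W_0$ normalizes $\fh$ and acts
nilpotently on it. Hence $W_0$ induces a volume preserving flow on $O$. The
function $W_0s$ is bounded, because $\eta|p\xi|_T$ is constant (see the proof of
Lemma \ref{ode}).

The function $s$ is invariant under $K$ and $\fn_0$, and $Zs=1$. The vector
$p(e_0+s\xi)$ is orthogonal to $T$ and depends only on $pH$. It defines a vector
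field $\bar\cW$ on $O$, with the lift
\[
\cW=W_1+(s-c)W_0 .
\]
By Lemma \ref{ode}, $\cW$ is complete.

At each point, the operator $[\cW,\cdot\,]$ on $\fg$ has trace $-W_0s$ and
preserves $\fh$. Its trace on $\fg/\fh$ is $-\dv\bar\cW$. Let $\rho\in\so(S)$ be
the rotation part of $X_1$. The operator preserves the flag
$\fn_0\subset\fn\subset\fh$, and it acts as follows:
\begin{itemize}
\item on $\fn_0$ it sends $Z_e$ to $Z_{\rho e-ae}$, with trace $-a\dim\fn_0$;
\item it sends $Z$ to $[W_1,Z]-W_0=-2aZ$;
\item on $\fh/\fn\subset\so(S)$ it is $\ad\rho$, with trace zero.
\end{itemize}
Consequently,
\[
\dv\bar\cW=W_0s-a(2+\dim\fn_0).
\]
In particular, $W_0s$ descends to $O$. The divergence of a complete field on a
manifold of finite volume has integral zero if it is bounded. So the mean value of
$W_0s$ is $a(2+\dim\fn_0)\neq0$.
\end{proof}

\begin{lemma}\label{noboost}
The group $\cA$ is Jordan.
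\end{lemma}

\begin{proof}
Apply Lemma \ref{aus} to $\fj$. We show that $\cA_1$ has finite index in $\cA$.
Assume that it does not. Then for every compact $C\subset\Sigma$ the set
$\Delta=CKJ$ has infinitely many pairwise disjoint translates under $\cA$.

In case (a), $\Delta$ is $H$-invariant. If $C$ has interior points, the image of
$\Delta$ in $O$ has positive volume. This contradicts Lemma \ref{vol}.

In case (b), the function $s$ identifies $\Sigma/K\exp\fn_0$ with $O\times\R$, and
we view $\Delta$ as a subset of this product. Every $f\in\cA$ acts by a
translation on each line $\{x\}\times\R$. The flow of $W_0$ has the form
\[
(x,s)\mapsto(\phi_\tau x,\;s+\sigma(\tau,x)),
\]
and $\partial_\tau\sigma$ is bounded. By Lemma \ref{ideal} and Birkhoff's theorem,
$\sigma(\tau,x)/\tau$ has a nonzero limit on a set of positive volume. Hence there
are a compact set $O_1\subset O$ of positive volume, a sign $\pm$, and $\tau_0>0$
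such that
\[
\pm\sigma(\tau,x)\geqslant2\quad\text{for }x\in O_1,\ \tau\geqslant\tau_0 .
\]
Choose $C$ so that it projects onto $O_1\times[-1,1]$.

Almost every $x\in O_1$ returns to $O_1$ at times $\tau_i=O(i)$ with
$\tau_{i+1}-\tau_i\geqslant\tau_0$. The intervals $-\sigma(\tau_i,x)+[-1,1]$ have
disjoint interiors and lie within distance $O(i)$ of zero. Their products with
$\{x\}$ lie in $\Delta$. So the function
\[
d_\Delta(x)=\liminf_{R\to\infty}\frac1{2R}\,
{\rm length}\{s\in[-R,R]\mid (x,s)\in\Delta\}
\]
has positive integral over $O$. We have $d_{f\Delta}(fx)=d_\Delta(x)$, and the
functions attached to pairwise disjoint sets have sum at most $1$. This again
contradicts Lemma \ref{vol}.
\end{proof}

Lemmas \ref{vol} and \ref{noboost} prove Theorem \ref{main} under the assumption
of this section.

\subsection*{5.\;Isotropy with boosts}
From now on we assume that $\fh(p)$ contains a boost for some $p\in\cU$, and we
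take $\Sigma$ through $p$. The orbit $Lw$ is closed by Lemma \ref{stab}(ii). So
$\kappa^{-1}(w)$ has finitely many components and $O$ is compact. In particular,
the stabilizer of $\Sigma$ has finite index in $\Iso(M)$. It remains to show that
$\cA$ is Jordan.

By \eqref{hE}, $V\subset E_0$. Thus $O$ is a compact Lorentz manifold, and $V$
defines a subbundle of $TO$, which we also denote by $V$. The group $\cA$ acts on
$O$ by isometries that preserve $V$. We now take $T$ to be a section of $V$ over
$O$, and we take $\xi,\zeta\in V$; in \eqref{coord} we then have $y\in V$.

A closed subgroup of $\cA$ that preserves a unit timelike section of $V$ preserves
a compact subset of $\Sigma$, and so is compact. In particular,
\begin{equation}\label{three}
\begin{gathered}
\text{a closed subgroup of $\cA$ is compact if it preserves}\\
\text{three everywhere distinct null line fields in $V$.}
\end{gathered}
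\end{equation}

If $m=2$, apply Lemma \ref{sign} with $\fj=0$, with $a_t$ the boosts in $H$, and
with $b=\pm\log\eta$. It shows that $\cA$ is Jordan.

Let $m\geqslant3$. As an $\so(V)$-module, $\fg=\fI\oplus\fc$, where $\fc$ is the
centralizer of $\so(V)$ and $\fI\simeq\so(V)\oplus V$. Since $\Lambda^2V$ contains
no invariants, $\fI$ is an ideal. Hence $V$ is tangent to a foliation of $O$. Its
leaves, called \emph{$V$-leaves}, have the isotropy algebra $\so(V)$, and so have
constant curvature. They are modeled on a simply connected complete Lorentz space
$\X$ of constant curvature, and $\fI$ is the algebra of Killing fields of $\X$.

The elements $(v,X)$ of $\fc$ satisfy $v\perp V$ and $X|_V=0$. Along their flows,
$T$ moves with bounded hyperbolic speed relative to the frame. So these fields are
complete. If $\X$ is flat, $\fc$ acts on the translations in $\fI$ by scalars.
Otherwise $[\fc,\fI]=0$.

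By Theorem \ref{popov} we may assume that $\cA$ is not compact. We use the
following result.

\begin{theorem}[{\cite[Sect.\;1]{Z1}}]\label{zeghib}
Let $(f_k)$ be a sequence of isometries of a compact Lorentz manifold with no
convergent subsequence. Consider the limits of convergent sequences of tangent
vectors $v_k$ for which $Df_k(v_k)$ is bounded. After passing to a subsequence of
$(f_k)$, these limits form a Lipschitz field of degenerate hyperplanes, tangent to
a foliation with totally geodesic leaves.
\end{theorem}

Apply it to a divergent sequence in $\cA$, and write the hyperplane field on $O$
as $\ell^\perp$. At every point $x$, the map $Df_k$ is, up to bounded factors, an
increasingly large boost of $V$. Its contracted lines can accumulate only at
$\ell_x$. Hence $\ell\subset V$, and
\begin{equation}\label{star}
\text{every vector of $\ell_x$ is a limit of vectors $v_k\in V_x$ with
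$Df_k(v_k)\to0$.}
\end{equation}
The field $\ell$ is parallel along $\ell^\perp\supset V^\perp$, so it is invariant
under the flows of $\fc$. The leaves of $\ell^\perp\cap V$ will be called
\emph{sheets}. They are totally geodesic null hypersurfaces of the $V$-leaves.
Below, connections and geodesics refer to the intrinsic geometry of the
$V$-leaves; Lemma \ref{ode} holds for it with the same proof.

\begin{lemma}\label{planes}
Let $W=(v,X)\in\fI$, where $v\perp\xi$ and $X\xi\in\R\xi$. The integral curves of
$W$ that start at frames with $p\xi\in\ell$ are complete. Consequently, the
universal cover of every sheet develops as a covering onto a whole null hyperplane
of $\X$.
\end{lemma}

\begin{proof}
Suppose that such a curve $p(t)$, lying over $x(t)$, ends at $t_0<\infty$. By
Lemma \ref{ode}, $y$ converges and $\eta\to0$. The developed curve extends to
$t=t_0$.

Consider the null vector $\zeta_t=p(t)(\zeta+y-\frac12|y|^2\xi)$. The hyperplane
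$\zeta_t^\perp\subset V$ is spanned by $\zeta_t$ and the vectors
$p(t)(e-\la e,y\ra\xi)$, where $e\in S\cap V$. By \eqref{coord}, the $T$-norms of
these vectors are $\eta/\sqrt2$ and $|e|$. So the exponential map of the $V$-leaf
is defined on a ball of fixed radius in these coordinates. This gives a totally
geodesic disc $\Delta_t$ through $x(t)$. On $\Delta_t$, the field $T$ is at bounded
hyperbolic distance from the parallel transport of
\[
T(x(t))=\pm\eta^{-1}\big(\zeta_t-\tfrac12\eta^2p(t)\xi\big).
\]
In $\X$, the discs $\Delta_t$ converge to a disc transverse to the limit of
$p(t)\xi$.

Fix $t_1$ close to $t_0$. Let $\gamma$ be a geodesic from $x(t_1)$ whose initial
vector is close to $p(t_1)\xi$. In $\X$ it meets every $\Delta_t$,
$t\in[t_1,t_0]$, transversally at a point $\gamma(s(t))$, where $s$ is continuous,
$s(t_1)=0$, and $|s|\leqslant1$.

Assume that $\gamma$ is defined on $[-2,2]$ in the $V$-leaf. By uniqueness of path
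lifting, $\gamma(s(t))$ lies on $\Delta_t$ in the $V$-leaf as well, for $t<t_0$.
Then $|\dot\gamma(s(t))|_T\geqslant{\rm const}/\eta\to\infty$, which is absurd. So
no such $\gamma$ is defined on $[-2,2]$. But by \eqref{star} there are such
geodesics whose images under $f_k$ have arbitrarily small initial vectors, and
these are defined on $[-2,2]$. This contradiction proves the first claim. The
second follows because the fields $W$ form the Lie algebra of a group acting
transitively on a null hyperplane.
\end{proof}

If $\X$ is not flat, it covers a quadric $\la x,x\ra=\pm1$, and its null
hyperplanes are given by $\la x,q\ra=0$ with $q$ null. If $\X$ is flat, they are
given by $\la x,q\ra=c$ with $q$ null.

Parametrize the sheets near a point by a future timelike arc, with parameter $u$.
We get a Lipschitz curve $q(u)$, and in the flat case also a Lipschitz function
$c(u)$. At a value $u$ where they are differentiable, consider the function
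\[
\varphi(x)=\la x,q'(u)\ra,\qquad\text{respectively}\qquad
\varphi(x)=\la x,q'(u)\ra-c'(u),
\]
on the hyperplane with parameter $u$. The holonomy of a Lipschitz foliation along
any path is bi-Lipschitz, and by Lemma \ref{planes} every point of the hyperplane
is reached by a path in the sheet. Differentiating the equation of the hyperplanes
along a transversal at that point, we find that
\begin{equation}\label{phi}
\text{$\varphi$ vanishes nowhere on the hyperplane.}
\end{equation}
If $\X$ has positive curvature, the hyperplane is connected and $\varphi$ is odd,
so \eqref{phi} is impossible. Two cases remain.

In both of them we write $\Gamma$ for the group of deck transformations of
$\widetilde\Sigma$, and $B$ for the group of all lifts of the elements of $\cA$.
Thus $\Gamma$ is finitely generated and normal in $B$, and $\cA=B/\Gamma$. We put
\[
\Sigma_\ell=\{p\in\Sigma\mid p\xi\in\ell,\ \text{$p\xi$ future directed}\},
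\]
where time is oriented so that $p\xi$ is future directed for $p\in\Sigma$. The set
$\Sigma_\ell$ is connected.

\subsection*{6.\;Flat leaves}
Let $\X$ be flat; we identify it with $V$. The group $G$ acts on $V$ by
similarities. So $D$ induces a $B$-equivariant map $\widetilde\Sigma\to V$ that
develops every $V$-leaf.

By \eqref{phi}, the affine function $\varphi$ is constant on its hyperplane. Hence
$q'$ is proportional to $q$ almost everywhere. Thus $\ell$ develops to one null
line of $V$, and this line is fixed by the linear part of $\Gamma$. The same is
true for all translates of $\ell$ under $\cA$.

\begin{lemma}\label{flat}
If $\X$ is flat, then $\cA$ is Jordan.
\end{lemma}

\begin{proof}
First suppose that $\ell$ has at most two translates. The manifold $\Sigma_\ell$
is framed by the stabilizer of the null line in $\fg$. The stabilizer of $\ell$
has index at most two in $\cA$ and embeds in $\Aut(\Sigma_\ell)$.

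The null rotations of $V$ about $\xi$ and the translations in $\xi^\perp\cap V$
span a nilpotent ideal $\fj$ of the framing algebra. It consists of complete
fields by Lemma \ref{planes}. The null rotations change $y$ arbitrarily and do not
change $\eta$. Hence Lemma \ref{sign} applies, with $a_t$ the boosts and
$b=\pm\log\eta$. So $\Aut(\Sigma_\ell)$ is Jordan, and so is $\cA$.

Now suppose that $\ell$ has at least three translates, and let $V_1\subset V$ be
the span of the corresponding null lines. A similarity that fixes three null rays
acts on their span by a scalar. So on $V_1=V/V_1^\perp$ the group $\Gamma$ acts by
maps
\[
x\mapsto\chi(\gamma)x+\tau(\gamma),\qquad\chi(\gamma)>0 .
\]
Let $\Theta\subset V_1$ be the group of translations among them. It is a finitely
generated module over the finitely generated ring $\mathbb Z[\chi(\Gamma)]$.

We claim that $\Theta$ spans $V_1$. If not, let $V_2\neq0$ be a complement to its
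span. On $V_2\simeq V_1/{\rm span}\,\Theta$, the group $\Gamma$ acts by commuting
homotheties, so it has a fixed point. The radial field centered at this point is
$\Gamma$-invariant. It gives a vector field on $O$, tangent to the $V$-leaves,
with constant divergence $\dim V_2$. This is impossible because $O$ is compact.

Choose a basis of $V_1$ in $\Theta$. All elements of $\Theta$ then have
coordinates in a finitely generated field $k\subset\R$. The linear part of $B$
preserves $\Theta$, so we obtain a homomorphism $\cA\to{\rm PGL}_d(k)$, where
$d=\dim V_1$. The group ${\rm PGL}_d(k)$ is bounded (see \cite{S}). The kernel is
compact by \eqref{three}, and therefore Jordan by Theorem \ref{popov}. Hence $\cA$
is Jordan.
\end{proof}

\subsection*{7.\;Anti-de Sitter leaves}
After rescaling the metric, we may assume that $\X$ is the universal cover of the
quadric $\la x,x\ra=-1$ in $\R^{2,m-1}$. The fields of $\fc$ are complete and
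commute with $\fI$. So the universal cover of $O$ is a metric product
$\Omega\times Y$, where $\Omega$ is the universal cover of a $V$-leaf and $Y$ is
Riemannian.

\begin{lemma}\label{complete}
The developing map $\Omega\to\X$ is a diffeomorphism. Consequently, all fields of
$\fg$ are complete and $\Sigma=\Gamma\backslash G$.
\end{lemma}

\begin{proof}
Write $\X=\R^{m-1}\times\R$ in the standard way, so that the vertical lines are
timelike and every null hyperplane is a graph over $\R^{m-1}$. By Lemma
\ref{planes}, each sheet of $\Omega$ maps bijectively onto such a graph. By
\eqref{phi}, the height of this graph over any point is a strictly increasing
function of $u$.

Let $I\subset\Omega$ be a component of the preimage of a vertical line. The union
of the sheets that meet $I$ is open, and it develops injectively. It is also
closed. Indeed, a sheet in its closure has exactly one point over the chosen line.
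A short vertical arc through this point meets all nearby sheets, each at its
unique point over that line. So the arc meets $I$, and hence lies in $I$.

Thus $\Omega$ embeds in $\X$ as the union of a monotone family of null
hyperplanes. Its boundary consists of at most two null hyperplanes, one in the
future and one in the past. Each of them is invariant under $\pi_1(O)$. Suppose
that there is at least one. Let it be defined by a null vector $q_1$, and let the
other, if it exists, be defined by $q_2$. Put $\varphi_i(x)=\la x,q_i\ra$.

Assume that $q_2$ exists and $\la q_1,q_2\ra\neq0$. The function
$2\varphi_1\varphi_2/\la q_1,q_2\ra$ is invariant, so it descends to the compact
manifold $O$. Write $x=x_1+x_2$, where $x_1\in{\rm span}(q_1,q_2)$ and $x_2$ is
orthogonal to this plane. The function equals
$\la x_1,x_1\ra=-1-\la x_2,x_2\ra$. Both quadratic forms are indefinite, since
$m\geqslant3$. Near each point of the quadric, one of the maps $x\mapsto x_1$,
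$x\mapsto x_2$ is a submersion. So the function has no local extremum, a
contradiction.

In the remaining cases the boundary of $\Omega$ does not cross $\{\varphi_1=0\}$.
Let $\Omega_1$ be the component of $\Omega\setminus\{\varphi_1=0\}$ adjacent to the
first boundary hyperplane. It is invariant under $\pi_1(O)$. It is either the
whole of $\Omega$ or a whole component of $\X\setminus\{\varphi_1=0\}$.

The field ${\rm grad}\log|\varphi_1|$ is invariant and has divergence $m-1$. It is
complete on $(\Omega_1\times Y)/\pi_1(O)$: in the first case because this manifold
is compact, and in the second because the field is complete on each component of
$\X\setminus\{\varphi_1=0\}$. This contradicts the finiteness of the volume of
$O$.
\end{proof}

The hyperplane $\la x,q\ra=0$ is a product $Q\times\R$. Here $Q$ is the
$(m-2)$-dimensional hyperbolic space in $q^\perp/\R q$, and $\partial_t=q$ is
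tangent to $\ell$; we take $q$ future directed. The lift of $e\in TQ$ orthogonal
to $T$ has the form $e+\la\vartheta,e\ra\partial_t$. To a future directed segment
of a line of $\ell$ we attach two quantities: the increment $t>0$ of the
coordinate, and the increment $z\in TQ$ of $\vartheta$. The ratio $z/t$ does not
depend on the normalization of $q$.

\begin{lemma}\label{slope}
For every $\varepsilon>0$ there is $\lambda>0$ such that
$\big||z|-t\big|\leqslant\varepsilon t$ for all segments of $T$-length at least
$\lambda$.
\end{lemma}

\begin{proof}
Let $p,p'\in\Sigma_\ell$ be frames over the ends of the segment, with
$(y,\eta)=(0,1)$ and with the same $V^\perp$-part. Normalize $q$ so that
$q=p\xi$. We may choose these frames so that $p'=pg$, where $g$ is the product of
three elements: the transvection along $tq$, a null rotation of size $|z|$, and a
boost.

These elements lie in a subgroup with Lie algebra
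$\so(2,2)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, in which the isotropy algebra is
the diagonal. Let $e$ be the unit vector in the direction of $z$. The transvection
and the null rotation are generated by $q\wedge x$ and $q\wedge e$, and the
elements $q\wedge(e\pm x)$ lie in the two factors. Hence $g=(g_+,g_-)$ with
upper triangular $g_\pm$, and
\[
\|g_\pm\|^2\asymp\mu^{-1}\big(1+\mu^2+(|z|\pm t)^2\big),
\]
where $\mu>0$ is the parameter of the boost.

Suppose that $\|g_+\|/\|g_-\|$ stays bounded for a family of segments. The Cartan
decompositions of $g_\pm$ give $g\in CHC$, for a fixed compact $C\subset G$. (The
angles in the Cartan decomposition of a triangular element are bounded in the
universal cover as well.) The frames $p$ and $p'$ lie in a fixed compact subset of
$\Sigma$, and $G$ acts on $\Sigma$ by Lemma \ref{complete}. So the lifts of $pC$
and $p'C^{-1}$ project to intersecting subsets of $\X$ of bounded $T$-diameter.

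The ends of the segment are thus at bounded $T$-distance in $\X$. Since $\nabla T$
is bounded, $g$ is then bounded. Hence $t$ is bounded, and by compactness so is
the $T$-length of the segment.

Therefore $\|g_+\|/\|g_-\|\to\infty$ as the $T$-length tends to infinity. This
implies $|z|-t=o(|z|+t)$.
\end{proof}

The function $\varphi$ of \eqref{phi} descends to $Q$. Put
$\alpha={\rm grad}_Q\log|\varphi|$. This is a measurable section of
$(\ell^\perp\cap V)/\ell$, defined almost everywhere on $O$ and independent of all
choices. By \eqref{phi}, the class of $q'$ in $q^\perp/\R q$ is timelike or null.
Hence $|\alpha|\leqslant1$, with equality exactly when $q'$ is null.

\begin{lemma}\label{photon}
We have $m=3$, and the vectors $q(u)$ lie in one totally isotropic plane of
$\R^{2,2}$. Moreover, $|\alpha|=1$ and $z/t\to-\alpha$ uniformly as the $T$-length
of the segment tends to infinity.
\end{lemma}

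\begin{proof}
Let $\beta$ be a bounded measurable function on $O$ that is constant along $\ell$.
Suppose that for every $\varepsilon>0$ the inequality
$\la\alpha,z\ra\geqslant-(\beta+\varepsilon)t$ holds for all sufficiently long
segments. We claim that
\begin{equation}\label{int}
\int_O(m-2-\beta)\leqslant0 .
\end{equation}

Let $h(x)\geqslant0$ be the supremum of $-\la\alpha,z\ra-(\beta+\varepsilon)t$ over
the segments that start at $x$, the trivial one included. Only segments of bounded
$T$-length contribute, so $h\partial_t$ is a bounded vector field on $O$. On every
line of $\ell$ the function
\[
\la\vartheta,\alpha\ra+(\beta+\varepsilon)t-h
=\inf_{t'\geqslant t}\big(\la\vartheta(t'),\alpha\ra+(\beta+\varepsilon)t'\big)
\]
is nondecreasing.

Differentiating $\la x,q(u)\ra=0$ shows that the volume of $O$ is locally
$|\varphi|\,du\,dt\,{\rm vol}_Q\,{\rm vol}_Y$. On $Q$ we have
$\Delta\varphi=(m-2)\varphi$. Therefore the bounded field
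\[
\alpha+\big(\la\vartheta,\alpha\ra-h\big)\partial_t ,
\]
which is tangent to the sheets, has divergence at least $m-2-\beta-\varepsilon$ in
the sense of distributions. Its divergence has total integral zero, as one sees
from a partition of unity and integration along the sheets. Letting
$\varepsilon\to0$, we get \eqref{int}.

By Lemma \ref{slope} we may take $\beta=1$. So $m=3$, and $Q$ is a line. For long
segments $z\neq0$. Hence $e=-z/|z|$ does not depend on the length, and it is a
continuous unit section of $(\ell^\perp\cap V)/\ell$. By Lemma \ref{slope},
$z/t\to-e$ uniformly. Now take $\beta=\la\alpha,e\ra\leqslant1$. Then \eqref{int}
gives $\alpha=e$ almost everywhere.

The projectivized null cone of $\R^{2,2}$ is $\R{\rm P}^1\times\R{\rm P}^1$. The
equalities $\alpha=\pm e$ mean that $q'$ is tangent to one or the other of its two
rulings. Since $e$ is continuous, the Lipschitz curve $q(u)$ is tangent almost
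everywhere to the same ruling. So it lies in one line of that ruling.
\end{proof}

\begin{lemma}\label{ads}
If $\X$ has negative curvature, then $\cA$ is Jordan.
\end{lemma}

\begin{proof}
Write $\R^{2,2}=\R^2\otimes\R^2$ and $\fI=\fs\oplus\fs'$, so that the plane of
Lemma \ref{photon} is $\R^2\otimes d$, where $d\in\R{\rm P}^1$ and $\fs'$ acts on
this projective line. Let $\rho\colon B\to{\rm PSL}_2(\R)$ be the corresponding
homomorphism. Every point of $\R{\rm P}^1$ fixed by $\rho(\Gamma)$ defines a null
line field on $O$, and distinct points define everywhere distinct fields. The
point $d$ is fixed and defines $\ell$.

Suppose that $\rho(\Gamma)$ is trivial. The left translations generated by $\fs'$
commute with $\Gamma$. So they form a connected subgroup of $\cA$, which $\rho$
maps onto ${\rm PSL}_2(\R)$. The kernel of $\cA\to{\rm PSL}_2(\R)$ is compact by
\eqref{three}. Hence $\cA$ has finitely many components, and Theorem \ref{popov}
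applies.

Otherwise $\rho(\Gamma)$ has at most two fixed points. Then the stabilizer of
$\ell$ has index at most two in $\cA$, and it embeds in $\Aut(\Sigma_\ell)$. The
manifold $\Sigma_\ell$ is framed by $\fs\oplus\fb'\oplus\fc$, where $\fb'$ is a
Borel subalgebra of $\fs'$. The nilradical $\fj$ of $\fb'$ is an ideal of complete
fields.

This ideal is spanned by $q\wedge q'$, which acts on the hyperplane as
$\varphi\,\partial_t$. Its flow moves a frame along $\ell$ and tilts the
horizontal direction of the frame by $t\alpha$, while $T$ is tilted by $z$. So
along an orbit of $J$ the increment of the scalar coordinate $y$ is, up to sign,
$z-t\alpha$. By Lemma \ref{photon}, there is $\lambda$ such that on all segments of
$T$-length at least $\lambda$ this increment has a constant sign and absolute
value at least $t$.

It follows that $y$ vanishes somewhere on every orbit of $J$. Any two of its zeros
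are at $T$-distance less than $\lambda$ along the orbit, and $y$ has opposite signs
at distance $\lambda$ before and after a zero. Put
\[
b(p)=\sup\{\log\eta(p')\mid p'\in pJ,\ y(p')=0\}.
\]
Along an orbit, $\log\eta$ varies by a bounded amount over $T$-length $2\lambda$,
and a change of sign of $y$ persists on nearby orbits. So $b$ satisfies condition
(ii) of Lemma \ref{sign}. Condition (i) holds, up to the sign of the parameter,
because the boosts normalize $J$ and multiply $(y,\eta)$ by a scalar. Condition
(iii) holds because $O$ is compact. Hence $\Aut(\Sigma_\ell)$ is Jordan, and so is
$\cA$.
\end{proof}

Lemmas \ref{flat} and \ref{ads} settle the two cases left in Section 5. This
completes the proof of Theorem \ref{main}.

\subsection*{8.\;Concluding remarks}
A nonabelian finite simple group has no nontrivial normal abelian subgroup, so
Theorem \ref{main} bounds its order.

\begin{corollary}
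Up to isomorphism, only finitely many nonabelian finite simple groups act
faithfully by isometries on a given compact Lorentz manifold.
\end{corollary}

\begin{corollary}
Every locally finite group of isometries of a compact Lorentz manifold has a
normal abelian subgroup of finite index.
\end{corollary}

\begin{proof}
Let $d$ be the constant given by Theorem \ref{main}. For a finite subgroup $F$, the
normal abelian subgroups of $F$ of index at most $d$ form a nonempty finite set.
Intersection makes these sets into an inverse system. An element of its limit
defines the required subgroup.
\end{proof}

\begin{remark}
The constant in Theorem \ref{main} depends on the metric, and not only on the
manifold. On $T^2\times S^2$ it is unbounded as the Lorentz metric varies
\cite{M1}.
\end{remark}

The construction of $\Sigma$ and the results of Section 2 do not depend on the
signature. The rest of the proof uses the fact that $L$ has real rank one. This
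suggests the following

\begin{problemnonumber}
Is the isometry group of every compact pseudo-Riemannian manifold Jordan?
\end{problemnonumber}

\end{document}
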